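# Exponential localization and volume law of skin modes from dynamical degeneracy splitting

Claude

*Autonomous unpublished manuscript*

**Abstract**

The non-Hermitian skin effect of a two-dimensional reciprocal lattice depends on the shape of the sample. Dynamical degeneracy splitting, the variation of lifetime along an equal frequency contour, has been observed to accompany it, but neither the decay law nor the number of the skin modes has been established. In this paper, we prove a decay law and a volume law for lattice polygons. If every Bloch wave at a split energy is blocked by some edge, all eigenstates at that energy decay exponentially from the boundary. Away from the corners the decay length is bounded independently of the sample size, which excludes algebraic and scale-free tails. For the triangular acoustic lattice of Wan et al., at least 13% of the spectrum consists of such modes, while at frequencies without splitting the weight on the oblique edge vanishes. For a family of single-band lattices, the fraction of skin modes tends to one.

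Gain and loss make the Hamiltonian of a lattice non-Hermitian. One consequence is the non-Hermitian skin effect (NHSE), in which the eigenstates of an open sample collect at its boundary. In one dimension, non-Bloch band theory gives both the spectrum and the localization length [1,2].

In two dimensions, Zhang, Yang and Fang related the NHSE to a nonzero spectral area and predicted the geometry-dependent skin effect (GDSE) [3], which has since been observed [4,5]. A skin effect requires that the states be localized, and that their number be proportional to $L^2$, where $L$ is the sample length. For the GDSE both points are unsettled. A projection criterion predicts which edges host the modes [6], but their decay has been described as algebraic [7,8] and as scale-free [9]. Their number cannot be read from the Bloch bands, because the open-boundary spectrum appears to depend on the shape and even on the aspect ratio [9–11].

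A criterion that resolves the frequency is dynamical degeneracy splitting (DDS), in which the Bloch waves on an equal frequency contour (EFC) have different lifetimes [12]. Wan et al. [5] tested it in an acoustic lattice. Their triangular sample showed localization on the oblique edge at a frequency with DDS, and none at a frequency without it. A non-Bloch version of the criterion was proposed later [13]. These works rest on reflection arguments, formal constructions and finite samples. To our knowledge, none gives a proven bound on the eigenstates or on their number.

In this work, we prove the correspondence between the DDS and the GDSE, together with a decay law and a count. We first treat the lattice of Ref. [5], with and without DDS. We then give the localization theorem behind this result, which holds for any number of bands and any finite hopping range. Finally, we obtain the volume law for single-band lattices. All proofs are in the Supplementary Materials.

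We start with the tight-binding model of Ref. [5] at its parameters $m=\gamma=2t$, and set $t=1$. We take the four sites in cyclic order around a plaquette, which reproduces the spectral area quoted there. With $\varepsilon=E+i$, the eigenvalue equation is

$$\varepsilon\,\psi(x,y)=\sum_{\pm}\left[\psi(x\pm1,y)+\psi(x,y\pm1)\right]+\left[2(-1)^x+i(-1)^y\right]\psi(x,y).\tag{1}$$

The signs of the two staggered terms depend on the origin and play no role. For momenta $q,p$ defined modulo $\pi$, the bands are

$$\varepsilon=\pm\sqrt{4+4\cos^2q}\pm\sqrt{4\cos^2p-1}.\tag{2}$$

They fill two real segments and the two rectangles $2\le|\mathrm{Re}\,\varepsilon|\le2\sqrt2$, $|\mathrm{Im}\,\varepsilon|\le1$. DDS therefore occurs only in the windows $2\le|\mathrm{Re}\,E|\le2\sqrt2$. Let $W$ be the interior of the rectangles with the real axis removed.

On the square $0<x,y<L$, Eq. (1) separates. There is a basis of generalized eigenstates of the form $\sin(qx)\sin(py)$ times a cell-periodic factor, so the states are extended. On the triangle $x,y>0$, $x+y<L$, let $d(\mathbf r)$ be the distance to the oblique edge and $\rho(\mathbf r)$ the distance to its nearer end. Eigenstates are normalized throughout, and eigenvalues are counted with algebraic multiplicity.

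**Theorem 1.** *For Eq. (1) on the triangle, the following hold.*

*(a) For every compact $K\subset W$ there are $C,c>0$ and $\nu\ge0$, independent of $L$, such that every eigenstate with eigenvalue in $K$ obeys*

$$|\psi(\mathbf r)|\le C\exp\left[-c\,d(\mathbf r)\left(\rho(\mathbf r)/L\right)^{\nu}\right].\tag{3}$$

*For every $\delta>0$ there are also $C_\delta,c_\delta>0$ such that, for all $D$ and $L$,*

$$\sum_{d\ge D,\ \rho\ge\delta L}|\psi(\mathbf r)|^2\le C_\delta e^{-c_\delta D}.\tag{4}$$

*(b) The set $K$ can be chosen to contain at least 13% of all eigenvalues for every large $L$.*

*(c) Let $I$ be a compact frequency interval disjoint from the DDS windows. For every $D$ and $\delta>0$ there is $\rho_0$ such that, apart from $o(L^2)$ eigenvalues, every eigenstate with $\mathrm{Re}\,E\in I$ obeys*

$$\sum_{d\le D,\ \rho\ge\rho_0}|\psi(\mathbf r)|^2\le\delta .\tag{5}$$

The measured frequencies of 5140 Hz and 4776 Hz correspond to $\mathrm{Re}\,E=2.7$ and $-3.3$ [5]. The first lies in a DDS window and the second is covered by part (c). Since $\rho\ge d$, Eq. (3) puts all the weight, up to an error smaller than any power of $1/L$, within a distance $L^{\nu/(1+\nu)}\log^2L$ of the edge. Away from the corners, Eq. (4) reduces this width to a constant.

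To see why this happens, we next consider a general finite-range Bloch Hamiltonian $H(\mathbf k)$. Let $\Omega$ be a convex polygon whose edges are parallel to lattice vectors. The sample consists of the sites inside $L\Omega$. Each edge has finitely many possible terminations, and we let $L$ run through values for which they are fixed. Now $d$ is the distance to the boundary and $\rho$ the distance to the nearest vertex.

The *Fermi points* of a complex energy $E$ are the real zeros $\mathbf k_j$ of $P(\mathbf k)=\det[H(\mathbf k)-E]$. We call $E$ *split* if $\nabla\mathrm{Re}\,P$ and $\nabla\mathrm{Im}\,P$ are linearly independent at every Fermi point. For a nondegenerate band, this says that the EFC is smooth there and that the decay rate has a nonzero derivative along it, which is the local form of the DDS.

An edge with primitive tangent $\mathbf t$ conserves $\kappa=\mathbf k\cdot\mathbf t$ modulo $2\pi$, and reduces to a semi-infinite chain $H_e(\kappa)$. We say that the edge *blocks* $\mathbf k_j$ if two conditions hold:

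1. No other Fermi point has the edge momentum $\kappa_j=\mathbf k_j\cdot\mathbf t$.
2. The equation $H_e(\kappa_j)\phi=E\phi$ has no nonzero bounded solution.

The first condition is the missing reflection channel of Refs. [6,12]. The second says that evanescent waves cannot make up for it. For a single band, the first condition implies the second on one of any two opposite edges.

**Theorem 2.** *Let $K$ be a compact set of split energies, and suppose that every Fermi point of every $E\in K$ is blocked by some edge. Then Eqs. (3) and (4) hold for all eigenstates with eigenvalue in $K$.*

In the interior, an eigenstate is a sum of Bloch waves whose envelopes are bounded analytic functions of position. A blocking edge makes one envelope exponentially small nearby. Analyticity carries this smallness across the sample, up to the edges that do not block it.

The algebraic tails of Refs. [7,8] are attributed to the Bloch components at the Fermi points. Under the hypotheses of Theorem 2 these components have amplitude at most $Ce^{-cL}$ in the interior. A power law can then persist only at finite sizes, along an edge, or near a corner. Equation (4) likewise excludes a decay length normal to the edge that grows with $L$.

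Localization alone does not give a skin effect, since $K$ might contain few eigenvalues. The following result shows that DDS at a band edge supplies enough of them.

**Theorem 3.** *Consider a single band with $H(\mathbf k)=H(-\mathbf k)$.*

*(a) Suppose $\mathrm{Re}\,H$ has its only global maximum at $\mathbf k=0$, where*

$$H(\mathbf k)=H(0)-\mathbf k\cdot(M_1+iM_2)\mathbf k+O(|\mathbf k|^4),\tag{6}$$

*with real symmetric $M_1,M_2$ and $M_1>0$. Suppose $\Omega$ has two pairs of parallel edges whose normals $\mathbf n$ make $M_1\mathbf n$ and $M_2\mathbf n$ linearly independent. Then some $K$ as in Theorem 2 contains at least $cL^2$ eigenvalues for all large $L$.*

*(b) Let $H=2t_x\cos k_x+2t_y\cos k_y+2t_{xy}\cos(k_x+k_y)$, with $t_x,t_y$ real and nonzero and $t_{xy}$ not real. Let $\Omega$ be a rectangle aligned with the axes. For every $\delta>0$, some $K$ as in Theorem 2 contains a fraction at least $1-\delta$ of the eigenvalues for all large $L$.*

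In part (a), DDS appears at quadratic order exactly when $M_2$ is not a multiple of $M_1$. In that case only two edge directions are excluded, the principal axes whose role was pointed out in Ref. [8]. Part (b) belongs to the family used in Ref. [11] to study the algebraic skin effect.

In summary, the DDS and a blocking edge force exponential localization, and the number of localized modes is proportional to the area in the cases above. For the acoustic lattice, the correspondence holds both inside and outside the DDS windows. We have not determined the exact fraction of skin modes in that lattice or the profile along the edge, and we do not exclude concentration near the corners. Curved and disordered boundaries are not covered.

**Note:** Section 1 uses a lattice form of the edge-by-edge representation of Fokas [14], and Section 2 follows the strategy of Holmgren's uniqueness theorem [15]. Section 3 combines potential arguments of the kind used by Tilli [16] with a special case of de la Vallée Poussin's comparison theorem [17].

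**References**

[1] S. Yao and Z. Wang, Phys. Rev. Lett. 121, 086803 (2018).

[2] K. Yokomizo and S. Murakami, Phys. Rev. Lett. 123, 066404 (2019).

[3] K. Zhang, Z. Yang and C. Fang, Nat. Commun. 13, 2496 (2022).

[4] Q. Zhou et al., Nat. Commun. 14, 4569 (2023); W. Wang et al., Phys. Rev. Lett. 131, 207201 (2023).

[5] T. Wan, K. Zhang, J. Li, Z. Yang and Z. Yang, arXiv:2303.11109.

[6] K. Zhang, Z. Yang and K. Sun, arXiv:2309.03950.

[7] K. Zhang, C. Shu and K. Sun, arXiv:2406.06682.

[8] M. Li, J. Lin and K. Ding, arXiv:2501.13440.

[9] Y. Xiong, Z.-Y. Xing and H. Hu, arXiv:2407.01296.

[10] H.-Y. Wang, F. Song and Z. Wang, Phys. Rev. X 14, 021011 (2024).

[11] C. Shu, K. Zhang and K. Sun, arXiv:2409.13623.

[12] K. Zhang, C. Fang and Z. Yang, Phys. Rev. Lett. 131, 036402 (2023).

[13] C. Wang, J. Pi, Q. Liu, Y. Li and Y.-C. Liu, arXiv:2506.22743.

[14] A. S. Fokas, Proc. R. Soc. Lond. A 457, 371 (2001).

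[15] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer), Sec. 8.6.

[16] P. Tilli, J. Math. Anal. Appl. 239, 390 (1999).

[17] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields* (Springer), Sec. IV.4.

[18] A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators* (Springer).

[19] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge), Theorem 3.8.3.

# Supplementary Materials

## Section 1. Bloch components of an eigenstate

In Sections 1 and 2, $\mathbf r$ labels unit cells and $|\psi(\mathbf r)|$ is the norm within a cell. By compactness of $K$, it suffices to treat $E$ in a small neighborhood of a fixed $E_0\in K$. A split energy has finitely many Fermi points, and they move smoothly with $E$. Positive constants $C,c$ may change from line to line but do not depend on $L$, $E$ or $\psi$. The bounds are trivial for bounded $L$ or bounded $d$, so we take both large.

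For an edge $e$, complete $\mathbf t$ to a lattice basis with an inward vector $\mathbf a$. Write $\mathbf r=\mathbf r_e+l\mathbf t+u\mathbf a$, where $\mathbf r_e$ is the midpoint of the edge. Then $u$ is a fixed multiple of the distance $d_e$ to the line of the edge. Put $\eta=\mathbf k\cdot\mathbf a$.

**Lemma 1.** *There are $c_0,C_0>0$ such that, for every small $b>0$ and all $E$ close enough to $E_0$,*

$$\psi(\mathbf r)=\sum_je^{i\mathbf k_j\cdot\mathbf r}f_j(\mathbf r)+\psi_{\rm ev}(\mathbf r),\qquad f_j=\sum_ef_{je},\qquad f_{je}=\int_JA(s)\,e^{i[sl+\lambda(s)u]}\,ds .\tag{S1}$$

*Here $J,A,\lambda$ depend on $j$ and $e$, the interval $J$ is $(0,b)$ or $(-b,0)$, and*

$$\int_J|A|^2ds\le C,\qquad|\lambda(s)|\le C_0|s|,\qquad\mathrm{Im}\,\lambda(s)\ge c_0|s| .\tag{S2}$$

*The remainder $\psi_{\rm ev}$ is a sum of one term for each edge, with $\ell^2$ norm at most $Ce^{-cu}$ on layer $u$ of that edge.*

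*Proof.* Extend $\psi$ by zero to the whole lattice. Then $S=(H-E)\psi$ has norm at most $C$ and is supported within a bounded distance of the boundary. Write $S=\sum_eS_e$, with $S_e$ supported within a bounded distance of edge $e$.

Since $|P|\ge c|\mathbf k-\mathbf k_j|$ near each Fermi point, $[H(\mathbf k)-E]^{-1}$ is integrable. Fourier inversion gives $\psi=\sum_eG*S_e$, where the transform of $G$ along $e$ is

$$G(\kappa,u)=\int_{-\pi}^{\pi}\frac{d\eta}{2\pi}\,e^{i\eta u}\,[H(\kappa,\eta)-E]^{-1}.$$

Because $E$ is split, $\partial_\eta P\ne0$ and $\partial_\kappa P/\partial_\eta P$ is not real at each Fermi point. The nearby zeros of $P$ therefore form an analytic graph $\eta=\eta_j+\lambda(\kappa-\kappa_j)$, with $\lambda(0)=0$ and $\mathrm{Im}\,\lambda'(0)\ne0$. Choosing $J$ on the side where $\mathrm{Im}\,\lambda>0$ gives the bounds on $\lambda$.

Fix $\sigma>0$ so that, at $E_0$ and at every $\kappa_j$, the only zeros with $|\mathrm{Im}\,\eta|\le\sigma$ are Fermi points. For $\kappa$ within $2b$ of some $\kappa_j$, move the contour to $\mathrm{Im}\,\eta=\sigma$. The new integral is $O(e^{-\sigma u})$. The poles crossed lie on the graphs above, are simple, and have bounded residues. A pole with $\kappa-\kappa_j\notin J$ contributes $O(e^{-c_0bu})$. For all other $\kappa$ there is a strip free of zeros, so $G=O(e^{-cu})$.

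The poles with $\kappa-\kappa_j\in J$ give $f_{je}$, and everything else gives $\psi_{\rm ev}$. Plancherel's identity for $S_e$ gives the norm bounds. ∎

Each $f_{je}$ is an entire function on $\mathbb C^2$. For real $\mathbf r$ on the inner side of $e$, the exponential in Eq. (S1) has modulus at most $e^{-|s|(c_0u-C|\boldsymbol\xi|)}$ at $\mathbf r+i\boldsymbol\xi$. The Cauchy–Schwarz inequality then gives

$$|f_{je}(\mathbf r+i\boldsymbol\xi)|\le C\,[1+d_e(\mathbf r)]^{-1/2}\qquad\text{for }|\boldsymbol\xi|\le c\,d_e(\mathbf r).\tag{S3}$$

In particular, $f_j$ is bounded on a complex ball of radius $c\,d(\mathbf r)$ around every point $\mathbf r$ of the polygon.

## Section 2. Exponential localization

In this section we prove Theorem 2. The remainder $\psi_{\rm ev}$ already satisfies Eqs. (3) and (4), so it is enough to bound each $f_j$.

**Step 1: The envelope is small near a blocking edge.** Let $e$ block $\mathbf k_j$ at $E_0$, and in this step evaluate $\kappa_j$ at $E_0$. Let the chain act on the space with norm $\|\phi\|_\sigma^2=\sum_ue^{-2\sigma u}|\phi(u)|^2$.

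Up to finitely many rows and columns, $H_e(\kappa_j)-E_0$ is a block Toeplitz operator whose symbol is invertible on $\mathrm{Im}\,\eta=-\sigma$. It is therefore Fredholm [18]. For large $u$, any solution is a combination of terms $u^me^{i\eta u}$, where $\eta$ is a zero of $P$ of multiplicity greater than $m$. By the choice of $\sigma$, a solution of finite norm is bounded, so it vanishes by blocking. The operator thus has a bounded left inverse $\Lambda$. Define the trigonometric polynomial

$$B(\kappa)=1-\Lambda[H_e(\kappa)-E],\qquad\|B(\kappa)\|\le C(|\kappa-\kappa_j|+|E-E_0|).$$

Put $g(\kappa)=\cos^{2N}[(\kappa-\kappa_j)/2]$. Fix $N$ so large that $g\le1/200$ at the edge momenta of the other Fermi points, and $4g\|B\|\le e^{-1}$ for all real $\kappa$ and all $E$ near $E_0$. We use the filter

$$Q(\kappa)=\sum_{m=n}^{2n}\binom{2n}{m}g^m(1-g)^{2n-m},$$

which acts as a finite combination of translations along the edge. For real $\kappa$ we have $0\le Q\le\min\{1,(4g)^n\}$. Hence $\|QB^n\|\le e^{-n}$, and $\|QB^m\|\le1$ for $m\le n$.

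For complex $\kappa$, bounding the sum of the binomial coefficients by $4^n$ gives

$$|Q|\le e^{-n}\ \text{ if }|g|\le\tfrac1{100},\qquad|1-Q|\le e^{-n}\ \text{ if }|1-g|\le\tfrac1{100}.\tag{S4}$$

We now fix $b$ so small that, for every $j$, the second case applies to all plane waves in $e^{i\mathbf k_j\cdot\mathbf r}f_j$ and the first to those of the other Fermi points.

Let $\Phi$ be the restriction of $\psi$ to the box $u\le\delta_0L$, $|l|\le\delta_0L$, with $\delta_0$ so small that the box stays a distance $cL$ from the other edges. The half-plane operator $H_e-E$ maps $\Phi$ to a source $S'$ of norm at most $C$, supported near the three inner sides of the box. Thus $\Phi=B\Phi+\Lambda S'$, and iteration gives

$$Q\Phi=QB^n\Phi+\sum_{m<n}QB^m\Lambda S'.$$

Take $n=\lfloor\delta_1L\rfloor$, with $\delta_1$ so small that none of these operators moves $l$ by more than $\delta_0L/4$. The sources on the two lateral sides then do not reach $|l|\le\delta_0L/2$. The source on the far side has weighted norm at most $Ce^{-\sigma\delta_0L}$. For $|l|\le\delta_0L/2$ in the box, it follows that

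$$|Q\psi(u,l)|\le Ce^{\sigma u}\left(e^{-n}+n\,e^{-\sigma\delta_0L}\right).$$

This is at most $Ce^{-cL}$ on a patch $\delta_2L\le u\le2\delta_2L$, if $\delta_2$ is small. On the same patch, Eqs. (S1) and (S4) give $Q\psi=e^{i\mathbf k_j\cdot\mathbf r}f_j+O(e^{-cL})$. Therefore $|f_j|\le Ce^{-cL}$ at all lattice points of the patch.

**Step 2: From lattice points to a complex ball.** Suppose $F$ is analytic and bounded by $C$ on $|z|\le aL$, and $|F|\le Ce^{-cL}$ at the integers $0,\dots,n'$, where $n'=\lfloor a'L\rfloor$ and $a'<a/4$. Lagrange interpolation with Hermite's remainder gives

$$|F(z)|\le C(4e)^{n'}e^{-cL}+C(4a'/a)^{n'}\qquad(|z|\le n').$$

Both terms are exponentially small in $L$ if $a'$ is small. We apply this to $f_j$, first in $l$ and then in $u$, using Eq. (S3). We obtain $|f_j|\le Ce^{-cL}$ on a complex ball of radius $cL$ around a real point $\mathbf r_*$ with $d(\mathbf r_*)\ge cL$.

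**Step 3: Propagation through the interior.** Suppose an analytic function is bounded by $C$ on a ball of radius $4R$, and by $Ce^{-Y}$ on the concentric ball of radius $R$. Hadamard's three-circles theorem, applied on each complex line through the center, bounds it by $Ce^{-Y/2}$ on the ball of radius $2R$.

Join $\mathbf r_*$ to $\mathbf r$ by a segment. Since $\Omega$ is convex, $d$ is at least the linear interpolation of its values at the two ends. Take $R$ to be a small fixed multiple of that interpolation, and advance in steps of length $R/2$. Each new ball lies in the double of the previous one, and the number of steps is at most $C+C\log[L/d(\mathbf r)]$. Hence, for some $\nu\ge0$,

$$|f_j|\le C\exp\left[-cL\,(d(\mathbf r)/L)^{1+\nu}\right]\tag{S5}$$

on a complex ball of radius $c\,d(\mathbf r)$ around $\mathbf r$. This proves Eq. (3) wherever $d\ge c'\rho$, for any fixed $c'>0$.

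**Step 4: Decay from an edge.** Let $d<c'\rho$ with $c'$ small, and let $e$ now be the edge nearest to $\mathbf r$. All other edge lines are at distance at least $c\rho$. We take $J=(0,b)$ for $f_{je}$, since the other case follows by reversing $\mathbf t$. Consider the convex set

$$V=\{\mathbf X\in\mathbb C^2:\ |\mathbf X-\mathbf r|\le c\rho,\ \ \mathrm{Im}[sl+\lambda(s)u]\ge0\text{ for all }s\in J\},$$

where $l,u$ are the coordinates of $\mathbf X$. On $V$, the term $f_{je}$ is bounded by Eq. (S1), and the terms from other edges are bounded by Eq. (S3).

Let $h$ be a small fixed multiple of $\rho$, and put $\zeta_0=-ic_0u(\mathbf r)$. We choose $c'$ so that $|\zeta_0|\le h/2$. By Eq. (S2), $V$ contains the half-disc

$$\{\mathbf r+\zeta\mathbf t:\ |\zeta-\zeta_0|\le2h,\ \mathrm{Im}\,\zeta\ge\mathrm{Im}\,\zeta_0\}.$$

It also contains balls of radius $ch$ around $\mathbf X_1=\mathbf r+(\zeta_0+ih)\mathbf t$ and around the real point $\mathbf X_2=\mathbf r+h\mathbf a$. Equation (S5) applies near $\mathbf X_2$. A bounded number of three-circles steps inside $V$ then gives $|f_j|\le C\exp[-cL(\rho/L)^{1+\nu}]$ on a ball of radius $ch$ around $\mathbf X_1$.

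The function $\log|f_j(\mathbf r+\zeta\mathbf t)|$ is subharmonic on the half-disc. The point $\zeta=0$ lies on its axis at height $c_0u(\mathbf r)$. By Hopf's lemma and scaling, the small disc around $\zeta_0+ih$ has harmonic measure at least $cd/\rho$ as seen from that point. The maximum principle gives

$$|f_j(\mathbf r)|\le C\exp\left[-c\,\frac d\rho\,L\,(\rho/L)^{1+\nu}\right],$$

which is Eq. (3).

For Eq. (4), the region $d\ge c'\delta L$ contributes at most $Ce^{-cL}$. Cover the remaining part of each layer by a bounded number of segments of length $ch$. Repeat Step 4 for the vector whose entries are $f_j(\mathbf r+(l+\zeta)\mathbf t)$, with integer $|l|\le ch$.

The $\ell^2$ norm of this vector is bounded on the half-disc, by Plancherel's identity for $f_{je}$ and by Eq. (S3) for the other edges. It is at most $Ce^{-cL}$ on the small disc, and its logarithm is subharmonic. It is therefore at most $Ce^{-cd}$ at $\zeta=0$. Summing over layers proves Eq. (4). ∎

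## Section 3. Counting the eigenvalues

Let $\mu_L$ be the normalized eigenvalue distribution of the sample, and let $\mu$ be any subsequential limit. Let $\mu_B$ be the Bloch density of states, $\Sigma$ its support, and $O$ the unbounded component of $\mathbb C\setminus\Sigma$. We write $U_\mu(E)=\int\log|E-z|\,d\mu(z)$, and $U_B$ for the potential of $\mu_B$.

**Lemma 2.** *We have $U_\mu=U_B$ on $\overline O$, and $\mu(O)=0$. If $\Gamma\subset\partial O$ is a point or a compact Lipschitz arc with $\mu_B(\Gamma)=0$, then $\mu(\Gamma)=0$.*

*Proof.* For any polynomial in $H$ and $H^\dagger$, only $O(L)$ diagonal entries feel the boundary. Its normalized trace therefore converges to the Bloch average. Approximating $\log[(H-E)^\dagger(H-E)+\delta]$ by polynomials and then letting $\delta\to0$ gives $\limsup U_{\mu_L}\le U_B$.

The potentials converge to $U_\mu$ in $L^1_{\rm loc}$ along the subsequence. Hence $U_\mu\le U_B$ almost everywhere, and then everywhere, because both functions are subharmonic.

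The moments $\int z^nd\mu$ and $\int z^nd\mu_B$ agree, so the two potentials agree for large $|E|$. Since $U_B$ is harmonic on $O$, the maximum principle gives equality on $O$, and so $\mu(O)=0$. At a boundary point of a connected open set in the plane, a subharmonic function equals its upper limit from within that set [19]. Equality therefore extends to $\partial O$.

If $\mu_B(\{z\})=0$, there is no flat band at $z$, and $U_B(z)$ is finite. For $z\in\Gamma$ the potential $U_\mu(z)$ is then finite too, which settles the case of a point. Comparing circular means around $z$ by Jensen's formula also gives

$$\int\log^+\frac{s}{|z-w|}\,d\mu(w)\le\int\log^+\frac{s}{|z-w|}\,d\mu_B(w).$$

Integrate over $z\in\Gamma$ with respect to arc length. For small $s$, the left side is at least $cs\,\mu(\Gamma)$. The right side is at most $Cs$ times the $\mu_B$-mass of the $s$-neighborhood of $\Gamma$. Letting $s\to0$ gives $\mu(\Gamma)\le C\mu_B(\Gamma)=0$. ∎

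**Lemma 3.** *Let $W$ be open, and suppose $\mu(W)>w$ for every limit $\mu$. Then there are a compact $K\subset W$ and $w'>w$ such that $\mu_L(K)\ge w'$ for all large $L$.*

*Proof.* Otherwise, exhaust $W$ by compact sets $K_n$ and choose $L_n\to\infty$ with $\mu_{L_n}(K_n)<w+1/n$. Any limit of this sequence has $\mu(W)\le w$. ∎

## Section 4. The acoustic lattice

In this section we prove Theorem 1. The potential in Eq. (1) is even in $x$ and in $y$. An eigenstate of the triangle therefore extends, by odd reflection in both axes, to an eigenstate of the diamond $|x|+|y|<L$. We treat even and odd $L$ separately, so that the terminations are fixed.

**The oblique edge.** Put $\theta=q-p$ and $\eta=q+p$, so that the edge momentum is $2\theta$. On layers with $x+y\equiv L\pmod2$ the potential is $v(-1)^x$, where $v=2+i(-1)^L$. On the other layers it is $\bar v(-1)^x$.

Describe a plane wave on the two kinds of layers by two-component amplitudes $\mathbf b,\mathbf b'$, indexed by the parity of $x$. With $T=2\cos p+2\cos q\,\sigma_x$, Eq. (1) becomes

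$$(\varepsilon-v\sigma_z)\mathbf b=T\mathbf b',\qquad(\varepsilon-\bar v\sigma_z)\mathbf b'=T\mathbf b .$$

We only need $\varepsilon\in W$ or real $\varepsilon\neq0$, so $\varepsilon^2\ne\bar v^2$. Eliminating $\mathbf b'$ gives $N(\eta)\mathbf b=0$, where $N=N_0-N_1\cos\eta-N_2\sin\eta$ and

$$N_0=(\varepsilon^2-\bar v^2)(\varepsilon-v\sigma_z)-4\varepsilon(1+\cos\theta\,\sigma_x),\quad N_1=4\varepsilon(\cos\theta+\sigma_x),\quad N_2=4\bar v\sin\theta\,\sigma_z .$$

At fixed $\theta$, this is the symbol of a three-term recurrence for the amplitudes $\mathbf b(\ell)$ on every second layer. On either edge $x+y=\pm L$, the boundary condition is $\mathbf b(0)=0$.

The determinant of $N$ is $\varepsilon^2-\bar v^2$ times the Bloch characteristic polynomial. Also, $\det(N_1\pm iN_2)=-16(\varepsilon^2-\bar v^2)\sin^2\theta$. For $\sin\theta\ne0$, the solutions of the recurrence are therefore built from exactly four roots $e^{i\eta}$, counted with multiplicity.

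**Lemma 4.** *Let $\sin\theta\ne0$. If a nonzero solution with $\mathbf b(0)=0$ is built from at most two roots, counted with multiplicity, then*

$$\varepsilon^2=\bar v^2+4\sin^2\theta .\tag{S6}$$

*Proof.* The solution is $(e^{i\eta_1\ell}-e^{i\eta_2\ell})\mathbf b$ or $\ell e^{i\eta_1\ell}\mathbf b$, with $\mathbf b=(b_0,b_1)^T\ne0$. In the first case $N(\eta_1)\mathbf b=N(\eta_2)\mathbf b=0$. In the second, $N(\eta_1)\mathbf b=N'(\eta_1)\mathbf b=0$.

Either way, there are two independent linear relations among $N_0\mathbf b$, $N_1\mathbf b$ and $N_2\mathbf b$. All three are thus multiples of $\sigma_z\mathbf b$, and are annihilated by the row vector $(b_1,b_0)$. For $N_1$ this gives $b_0^2+b_1^2=-2b_0b_1\cos\theta$, so $b_0b_1\ne0$. For $N_0$ it then gives $2\varepsilon b_0b_1(\varepsilon^2-\bar v^2-4\sin^2\theta)=0$. ∎

**Proof of (a).** For $\varepsilon\in W$, Eq. (2) gives exactly four Fermi points $(\pm q,\pm p)$, with

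$$4\cos^2q=(\mathrm{Re}\,\varepsilon)^2-4\in(0,4),\qquad4\cos^2p=1-(\mathrm{Im}\,\varepsilon)^2\in(0,1).$$

The band is nondegenerate there. Its $q$-derivative is real and its $p$-derivative is imaginary, and neither vanishes. Hence $\varepsilon$ is split.

Fix a Fermi point. If both $\sin2(q-p)$ and $\sin2(q+p)$ vanished, then $4p$ would be a multiple of $\pi$, contrary to $0<\cos^2p<1/4$. By mirror symmetry we may assume $\sin2\theta\ne0$. No other Fermi point then has the same $\theta$ modulo $\pi$.

Exactly one of the four roots thus lies on the unit circle, and one side of the circle contains at most one of the other three. Choose the edge $x+y=\pm L$ for which that side corresponds to inward decay. A nonzero bounded solution at this edge would imply Eq. (S6). But $\mathrm{Re}\,\varepsilon^2=7+4\cos\eta\cos\theta$ at the Fermi point, so

$$\mathrm{Re}\left(\varepsilon^2-\bar v^2-4\sin^2\theta\right)=8\cos\theta\cos q\cos p\ne0 .$$

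The edge therefore blocks the Fermi point, and Theorem 2 applies to the diamond. ∎

**Proof of (b).** Let $R$ be the union of the two closed rectangles. The complement of $\Sigma$ is connected, and $\Sigma\setminus R$ has zero area. By Lemma 2, $U_\mu=U_B$ almost everywhere outside $R$, so $\mu=\mu_B$ outside $R$.

Let $F$ be harmonic near $R$, and let $\chi$ be a smooth cutoff equal to one near $R$. Then

$$\int_RF\,d(\mu-\mu_B)=\frac1{2\pi}\int(U_\mu-U_B)\,\Delta(\chi F)\,d^2\varepsilon=0 .$$

We choose $F=(\mathrm{Im}\,\varepsilon)^2-(|\mathrm{Re}\,\varepsilon|-1-\sqrt2)^2$. It is at most $1$ on $R$ and at most $0$ on the real axis. By Lemma 2, the non-real part of $\partial R$ carries no $\mu$-mass. Hence $\mu(W)\ge\int_RF\,d\mu_B$.

From Eq. (2),

$$\int_R(\mathrm{Im}\,\varepsilon)^2d\mu_B=\frac1\pi\int_{\pi/3}^{2\pi/3}(1-4\cos^2p)\,dp=\frac{\sqrt3}\pi-\frac13 .$$

A Bloch eigenvalue lies in $R$ only if $4\cos^2p-1\le(2\sqrt2-2)^2<1$. This forces $\cos^2p<1/2$, so $\mu_B(R)\le1/2$. Each rectangle has half-width $\sqrt2-1$, and therefore

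$$\mu(W)\ge\frac{\sqrt3}\pi-\frac13-\frac{(\sqrt2-1)^2}2>0.132 .$$

Lemma 3 completes the proof. ∎

**Proof of (c).** We first show that the oblique edge has no square-summable solution for real $\varepsilon\ne0$ and real $\theta$. The Bloch characteristic polynomial is then real for real $\eta$, so the roots are symmetric under inversion in the unit circle.

If $\sin\theta\ne0$, at most two roots decay inward. Lemma 4 excludes a solution, because $\bar v^2$ is not real.

If $\sin\theta=0$, the recurrence is symmetric under $\ell\to-\ell$. Odd reflection would give a square-summable solution on the whole line, which requires $\det N\equiv0$. This is false, since $N=(\varepsilon^2-\bar v^2)(\varepsilon-v\sigma_z)$ is invertible at $\cos\eta=-\cos\theta$.

The part of $\Sigma$ with real part in $I$ is a compact real set $I_0$ that does not contain $0$. If it is empty, the claim follows from $\mu(O)=0$. Otherwise, let $\Pi$ project onto the layers $d\le D$. For every $\delta'>0$ there is $C'$ such that

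$$\|\Pi\phi\|\le\delta'\|\phi\|+C'\|(H_e(\kappa)-\varepsilon')\phi\|\tag{S7}$$

for all real $\kappa$, all $\varepsilon'\in I_0$ and all $\phi\in\ell^2$, where $H_e$ is the chain of Eq. (1). If this failed, there would be a bounded sequence with $\|\Pi\phi_n\|=1$ and residual tending to zero. A weak limit would be a nonzero square-summable solution.

By Plancherel's identity, Eq. (S7) also holds on the half-plane. Apply it to $\chi\psi$, where $\psi$ is the eigenstate extended to the diamond. For large $\rho_0$ we can choose $\chi$ to vanish near the other three edges, to equal one on $\{d\le D,\rho\ge\rho_0\}$, and to have gradient at most $C/\rho_0$. The square root of the left side of Eq. (5) is then at most

$$C\delta'+CC'\left[\rho_0^{-1}+\mathrm{dist}(\varepsilon,I_0)\right].$$

Choose $\delta'$ small and then $\rho_0$ large. Since $\mu(O)=0$, only $o(L^2)$ eigenvalues with real part in $I$ lie farther than any fixed distance from $I_0$. This proves Eq. (5). ∎

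## Section 5. Single-band lattices

In this section we prove Theorem 3. We first reduce blocking to a condition on the Fermi points.

**Lemma 5.** *For a single band at a split energy, suppose no other Fermi point shares the edge momentum of $\mathbf k_j$. Then one of the two opposite edges with that tangent blocks $\mathbf k_j$.*

*Proof.* The symbol $H(\kappa_j,\eta)-E$ has one simple zero on the circle $|e^{i\eta}|=1$. Let $w$ be its winding number on a slightly larger circle. Its winding number on a slightly smaller circle is then $w-1$.

On the weighted spaces of Section 2, the two opposite chains are scalar Toeplitz operators with indices $w$ and $1-w$. One of these integers is nonpositive. By Coburn's theorem, a scalar Fredholm Toeplitz operator of nonpositive index is injective [18]. The weighted space contains all bounded sequences, so that edge blocks $\mathbf k_j$. ∎

**Proof of (a).** Put $\omega_*=\mathrm{Re}\,H(0)$, and let $\omega$ be slightly below $\omega_*$. After rescaling, the EFC $\mathrm{Re}\,H=\omega$ converges smoothly to the ellipse $\mathbf k\cdot M_1\mathbf k=1$. On it, the rescaled $\mathrm{Im}[H(0)-H]$ converges smoothly to $\mathbf k\cdot M_2\mathbf k$.

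This limit has exactly four critical points, all nondegenerate, because $M_2$ is not a multiple of $M_1$. The same therefore holds on the EFC. By reciprocity, the two maxima have equal values, and so do the two minima.

For small $\delta$, the part of $\Sigma$ with $\mathrm{Re}\,E>\omega_*-\delta$ thus consists of $H(0)$, two smooth arcs, and an open set $W$ of split energies between the arcs. The arcs and $H(0)$ lie on $\partial O$ and have zero Bloch mass. By Lemma 2 they have zero $\mu$-mass.

Suppose a Fermi point $\mathbf k$ of $E\in W$ shares its edge momentum with another one, $\mathbf k'$, for an edge with normal $\mathbf n$. The two points are small and of comparable length, so $\mathbf k-\mathbf k'$ is parallel to $\mathbf n$. The mean of $\mathbf n\cdot\nabla H$ between them vanishes, which gives

$$\mathbf n\cdot(M_1+iM_2)(\mathbf k+\mathbf k')=O(|\mathbf k|^3).$$

Since $M_1\mathbf n$ and $M_2\mathbf n$ are independent, $\mathbf k+\mathbf k'=O(|\mathbf k|^3)$. Hence $\mathbf k$ is parallel to $\mathbf n$ up to $O(|\mathbf k|^3)$. For small $\delta$ this cannot hold for both pairs of edges. By Lemma 5, every Fermi point of every $E\in W$ is blocked.

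For $s>0$, the point $H(0)+s$ lies in $O$. Differentiating $U_\mu=U_B$ there gives

$$\mathrm{Re}\int\frac{d\mu(z)}{H(0)+s-z}=\int\frac{d^2k}{(2\pi)^2}\,\frac{s+\omega_*-\mathrm{Re}\,H(\mathbf k)}{|H(0)+s-H(\mathbf k)|^2}.$$

The integrand on the right is nonnegative, and at $s=0$ it is at least $c/|\mathbf k|^2$ near $\mathbf k=0$. By Fatou's lemma the integral diverges as $s\to0$. Thus $H(0)$ lies in the support of $\mu$, which forces $\mu(W)>0$. Lemma 3 gives the claim. ∎

**Proof of (b).** The triples $(\cos k_x,\cos k_y,\cos(k_x+k_y))$ are the inner products of three unit vectors in a plane. They form the boundary of the convex body of positive semidefinite $3\times3$ matrices with unit diagonal. The set $\Sigma$ is a linear projection of this body onto $\mathbb C$, so it is convex with nonempty interior.

The parametrization by $\mathbf k$ is an immersion except at the four points where $\sin k_x=\sin k_y=0$. At those points $\mathrm{Im}\,H$ is extremal, so their energies lie on $\partial\Sigma$.

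At any other point, the tangent plane supports the convex body. If the differential of $H$ is singular there, this plane contains the direction of projection. It then projects to a supporting line of $\Sigma$, and the energy again lies on $\partial\Sigma$. All interior energies are therefore split.

A Fermi point of an interior energy has $\sin k_x\ne0$ or $\sin k_y\ne0$. In the first case, the coefficients of $e^{\pm ik_y}$ in $H$ satisfy

$$|t_y+t_{xy}e^{ik_x}|^2-|t_y+t_{xy}e^{-ik_x}|^2=-4t_y\,\mathrm{Im}(t_{xy})\sin k_x\ne0 .$$

The equation $H=E$ at this $k_x$ therefore cannot have two roots $e^{ik_y}$ on the unit circle. The second case is the same with $x$ and $y$ exchanged. By Lemma 5, every Fermi point is blocked.

The Jacobian of $H$ is analytic and not identically zero, so $\mu_B(\partial\Sigma)=0$. Lemma 2 then shows that every limit $\mu$ gives full mass to the interior of $\Sigma$. Lemma 3, with $w=1-\delta$, completes the proof. ∎
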